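\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}^2}
\newcommand{\bH}{\mathbf{H}^1}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oU}{\overline{U}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sinc}{sinc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Ha}{Assumption (H$\alpha$1)}
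\newtheorem*{HS}{Assumption (HS)}
\newtheorem*{HPa}{Assumption (HP1)}
\newtheorem*{HPb}{Assumption (HP2)}
\numberwithin{equation}{section}

\title{A short proof of the nonlinear stability of pulses for the discrete
FitzHugh-Nagumo equation with infinite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schouten-Straatman and Hupkes proved that spectrally stable pulses of the
FitzHugh-Nagumo PDE persist as nonlinearly stable pulses on fine lattices with
infinite-range interactions. We give a short, self-contained proof of their
existence, spectral stability and nonlinear stability theorems. Inverting the
constant coefficient part of the travelling wave equation turns the continuum limit
into a regular perturbation. Stability in every $\ell^p$ then follows by iterating a
shifted period map. The argument does not need the couplings to decay exponentially,
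and it gives a decay rate that is independent of the grid spacing.
\end{abstract}

\section{Introduction}\label{sec:int}

A standard model for the conduction of nerve impulses is the FitzHugh-Nagumo partial
differential equation (PDE)
\begin{equation}\label{eq:pde}
u_t=u_{xx}+g(u)-w,\qquad w_t=\rho(u-\gamma w),
\end{equation}
with a bistable cubic $g$. For small $\rho>0$ it has fast travelling pulses, whose
stability was proved by Jones \cite{Jones} and Yanagida \cite{Yanagida}.

When the medium is discrete, as in a myelinated fibre or a network of neurons,
(\ref{eq:pde}) is replaced by a lattice differential equation (LDE) such as
\begin{equation}\label{eq:lde}
\begin{aligned}
\dot u_j&=\frac1{h^2}\sum_{k>0}\alpha_k[u_{j+k}+u_{j-k}-2u_j]+g(u_j)-w_j,\\
\dot w_j&=\rho[u_j-\gamma w_j].
\end{aligned}
\end{equation}
The profile of a travelling wave now solves a functional differential equation of
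mixed type (MFDE). Hupkes and Sandstede \cite{HS10,HS13} used exponential dichotomies
to obtain stable pulses for nearest-neighbour coupling. Faye and Scheel \cite{FS15}
constructed pulses for exponentially localised couplings of infinite range.

Our subject is the result of Schouten-Straatman and Hupkes \cite{SH}, who showed that
(\ref{eq:lde}) has a nonlinearly stable pulse for small $h>0$ whenever
(\ref{eq:pde}) has a spectrally stable one. Their proof extends the spectral
convergence method of Bates, Chen and Chmaj \cite{BCC}, which is based on weak
limits. It continues with the nonlocal Fredholm theory of \cite{FS14}, pointwise
bounds for two Green's functions, related as in \cite{BHR}, and the stable manifold
construction of \cite{HS13}. The spectral convergence method has since been carried
over to periodic and fully discrete systems \cite{SHper,SHfull}, and exponential
dichotomies have become available for infinite-range MFDEs \cite{SHdich}.

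We prove the three main theorems of \cite{SH} without any of these tools, and without
the exponential decay of $\alpha_k$ that is assumed there for the two stability
theorems. Below we describe the steps and where their ideas come from.

\subsection*{Construction of pulses.}
The symbol of the discrete Laplacian does not converge uniformly to that of
$\partial_\xi^2$, since it vanishes at all multiples of $2\pi/h$. However, the
travelling wave equation also contains the term $c\,\partial_\xi$ with $c\neq0$,
which is large at these frequencies. As a result, the \emph{inverse} of the constant
coefficient part converges in operator norm as $h\downarrow0$, and the ordinary
implicit function theorem applies.

Friesecke and Pego \cite{FP1} used norm convergence of Fourier multipliers in this
way for the continuum limit of Fermi-Pasta-Ulam waves. Similar preconditioners
regularise singular perturbations in \cite{RS} and in \cite{AG}, where spectral
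stability is also treated. To bound the multiplier we use an inner product in which
the two coupling terms between $u$ and $w$ cancel. This structure of the off-diagonal
terms is also exploited in \cite{SHper}.

\subsection*{Spectral stability.}
The same inverse gives a factorisation of Birman-Schwinger type for the linearisation
around the pulse. One estimate excludes all large spectral values in a period strip.
On the bounded set that remains, the resolvents converge in norm to those of the PDE.
The eigenvalue at the origin is then simple because its Riesz projection has rank
one. No adjoint operators or quasi-inverses have to be constructed.

\subsection*{Nonlinear stability.}
After a time $h/|c|$ the pulse has moved by exactly one site. Following Chow,
Mallet-Paret and Shen \cite{CMS}, we compose the flow over this time with a shift and
compare the spectrum of its linearisation with that of the MFDE; see also \cite{FP3}
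for Floquet theory of lattice waves. The results of \cite{CMS} are set in
$\ell^\infty$. Here the linearised map differs from a stable convolution operator by
a compact map from $\ell^\infty$ into $\ell^1$. This reduces the spectral problem to
eigenvectors and gives bounds on all the spaces $\ell^p$ at once. A direct iteration
then produces the asymptotic phase. The pointwise Green's function bounds that are
obtained along the way in \cite{SH} are not needed, and we do not reprove them.

\section{Main results}\label{sec:mr}

The hypotheses below are those of \cite{SH}, with the same labels. The first two
concern the coefficients in (\ref{eq:lde}).

\begin{Ha}
The real numbers $\alpha_k$ satisfy $\sum_{k>0}|\alpha_k|k^2<\infty$ and
$\sum_{k>0}\alpha_kk^2=1$. The function $A(z)=\sum_{k>0}\alpha_k(1-\cos kz)$ is
strictly positive on $(0,2\pi)$.
\end{Ha}

\begin{HS}
We have $g(u)=u(1-u)(u-r_0)$, with $0<r_0<1$, $0<\rho<1$ and
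$0<\gamma<4(1-r_0)^{-2}$.
\end{HS}

We separate the linear and nonlinear parts of the kinetics by writing
\begin{equation}
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}r_0&1\\-\rho&\gamma\rho\end{pmatrix},\qquad
N(u,w)=\begin{pmatrix}(1+r_0)u^2-u^3\\0\end{pmatrix}.
\end{equation}
Put $\Delta_0=\partial_\xi^2$ and, for $h>0$,
\begin{equation}
\Delta_h\phi(\xi)=\frac1{h^2}\sum_{k>0}\alpha_k
\big[\phi(\xi+hk)+\phi(\xi-hk)-2\phi(\xi)\big].
\end{equation}
The Ansatz $(u_j,w_j)(t)=\Phi(hj+ct)$ turns (\ref{eq:lde}) into
\begin{equation}\label{eq:tw}
T_{h,c}\Phi=N(\Phi),\qquad \Phi(\pm\infty)=0,\qquad\text{where}\quad
T_{h,c}=c\,\partial_\xi-\Delta_hP+B.
\end{equation}
For $h=0$ this is the travelling wave equation for (\ref{eq:pde}). We write
$\bL=L^2(\R)\times L^2(\R)$ and $\bH=H^1(\R)\times H^1(\R)$. The domain of $T_{h,c}$
is $\bD_0=H^2(\R)\times H^1(\R)$ for $h=0$ and $\bD_h=\bH$ for $h>0$. The
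linearisation of (\ref{eq:tw}) around a solution $\Phi_h=(\overline u_h,\overline
w_h)$ with speed $c_h$ is
\begin{equation}\label{eq:Lh}
L_h=T_{h,c_h}-q_hP:\bD_h\to\bL,\qquad q_h=g'(\overline u_h)+r_0 .
\end{equation}
Spaces are complexified when we discuss spectra. The spectrum of $-L_h$ is the set of
$\lambda$ for which $L_h+\lambda:\bD_h\to\bL$ is not invertible. An eigenvalue
$\lambda$ is called simple if $\ker(L_h+\lambda)$ is spanned by a single vector that
does not lie in $\Range(L_h+\lambda)$.

\begin{HPa}
For $h=0$ the problem (\ref{eq:tw}) has a solution $\Phi_0$ with speed $c_0\ne0$. The
operator $L_0$ is Fredholm of index zero, and zero is a simple eigenvalue.
\end{HPa}

\begin{theorem}[see \S\ref{sec:sp}]\label{thm:ex}
Suppose that (H$\alpha$1), (HS) and (HP1) hold. There is $h_*>0$ such that
(\ref{eq:tw}) has a solution $(c_h,\Phi_h)\in\R\times\bH$ for every $0<h<h_*$. This
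solution is locally unique up to translation, and $(c_h,\Phi_h)\to(c_0,\Phi_0)$ in
$\R\times\bH$ as $h\downarrow0$.
\end{theorem}

For the other two theorems the PDE pulse must be spectrally stable.

\begin{HPb}
There is $\lambda_*>0$ such that $L_0+\lambda:\bD_0\to\bL$ is invertible whenever
$\Re\lambda\ge-\lambda_*$ and $\lambda\ne0$.
\end{HPb}

We introduce the $h$-independent constants
\begin{equation}
m=\min\{r_0,\gamma\rho\},\qquad \beta=\min\{\lambda_*,m/2\}.
\end{equation}

\begin{theorem}[see \S\ref{sec:res}]\label{thm:spec}
Suppose that (H$\alpha$1), (HS), (HP1) and (HP2) hold. There is $h_{**}\in(0,h_*)$
such that for $0<h\le h_{**}$ the part of the spectrum of $-L_h$ in
$\{\Re\lambda\ge-\beta\}$ equals $(2\pi ic_h/h)\Z$. Each of these points is a simple
eigenvalue.
\end{theorem}

The main theorem concerns the solution $[\oU_h(t)]_j=\Phi_h(hj+c_ht)$ of
(\ref{eq:lde}), with perturbations in $\ell^p=\ell^p(\Z;\R^2)$.

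\begin{theorem}[see \S\ref{sec:per}]\label{thm:nl}
Suppose that (H$\alpha$1), (HS), (HP1) and (HP2) hold, and fix $0<h\le h_{**}$. There
are $\delta>0$ and $C>0$ with the following property. For every $1\le p\le\infty$ and
every $U^0\in\ell^p$ with $\nrm{U^0-\oU_h(0)}_{\ell^p}<\delta$, the solution $U$ of
(\ref{eq:lde}) with $U(0)=U^0$ exists for all $t\ge0$, and there is
$\tilde\theta\in\R$ such that
\begin{equation}
\nrm{U(t)-\oU_h(t+\tilde\theta)}_{\ell^p}\le
Ce^{-\beta t}\nrm{U^0-\oU_h(0)}_{\ell^p},\qquad t\ge0.
\end{equation}
\end{theorem}

These are Theorems 2.1--2.3 of \cite{SH}, with two improvements. First, the
hypothesis (H$\alpha$2) of \cite{SH}, which asks that $\sum|\alpha_k|e^{\nu
k}<\infty$ for some $\nu>0$, is absent. For instance, Theorems \ref{thm:spec} and
\ref{thm:nl} now cover $\alpha_k=6\pi^{-2}k^{-4}$. Second, the rate in Theorem
\ref{thm:nl} does not depend on $h$.

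In the proofs, $\C^2$ carries the inner product
$\ip{(u,w),(u',w')}=u\overline{u'}+\rho^{-1}w\overline{w'}$. This changes the norms
above by a bounded factor that is independent of $p$. The projection $P$ remains
orthogonal, and
\begin{equation}\label{eq:accr}
\Re\ip{Bv,v}=r_0|u|^2+\gamma|w|^2\ge m|v|^2,\qquad v=(u,w)\in\C^2.
\end{equation}
The letter $C$ denotes positive constants that may change from line to line.

\section{The singular perturbation}\label{sec:sp}

All the information that we need about the limit $h\downarrow0$ is contained in the
following result. We write $J=\{c\in\R:|c-c_0|\le|c_0|/2\}$.

\begin{proposition}\label{prp:R}
Suppose that (H$\alpha$1) and (HS) hold and that $c_0\neq0$. For $h\ge0$, $c\in J$
and $\Re\lambda\ge-m/2$, the operator $T_{h,c}+\lambda:\bD_h\to\bL$ has an inverse
$R=R_{h,c}(\lambda)$ with the following properties.
\begin{enumerate}
\item In the operator norm on $\bL$, and also in that on $\bH$, the derivative
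$\partial_cR=-R\,\partial_\xi R$ exists, and both $R$ and $\partial_cR$ are
continuous in $(h,c,\lambda)$. This includes $h=0$.
\item There is a constant $C$, independent of $(h,c,\lambda)$, such that
\begin{equation}\label{eq:PR}
\nrm{PR_{h,c}(\lambda)}_{\bL\to\bL}\le\frac{C}{1+|\lambda|}
\qquad\text{if } h>0 \text{ and } |\Im\lambda|\le\frac{\pi|c|}{h}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Strategy}
We first deduce the existence theorem from part (1). The proposition itself follows
from an estimate for $2\times2$ matrices in \S\ref{sec:sp:prf}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For $h=0$ we view (\ref{eq:tw}) as a first order system for $(u,u',w)$. Its
equilibrium at the origin is hyperbolic, because the symbol $ic_0y+y^2P+B$ is
invertible for all $y\in\R$ by (\ref{eq:accr}). Since $\overline u_0$ and $(\overline
u_0'-c_0\overline u_0)'$ tend to zero at $\pm\infty$, so does $\overline u_0'$. Hence
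$\Phi_0$ and all its derivatives decay exponentially. We have $\Phi_0\ne0$, for
otherwise $L_0=T_{0,c_0}$ would be invertible. Differentiating (\ref{eq:tw}) gives
$L_0\Phi_0'=0$, so (HP1) yields
\begin{equation}\label{eq:split}
\ker L_0=\spn\{\Phi_0'\},\qquad \bL=\spn\{\Phi_0'\}\oplus\Range(L_0).
\end{equation}

Let $X=\{V\in\bH:\ip{V,\Phi_0'}_{\bL}=0\}$ and define $F:[0,\infty)\times J\times
X\to\bH$ by
\begin{equation}
F(h,c,V)=\Phi_0+V-R_{h,c}(0)N(\Phi_0+V).
\end{equation}
Then $F(h,c,V)=0$ if and only if $\Phi_0+V$ solves (\ref{eq:tw}). The polynomial map
$N$ is smooth on $\bH$, since $H^1(\R)$ is a Banach algebra. By Proposition
\ref{prp:R}, both $F$ and $D_{(c,V)}F$ are therefore continuous. With
$R=R_{0,c_0}(0)$ we have $RN(\Phi_0)=\Phi_0$, so the derivative at the zero
$(0,c_0,0)$ is
\begin{equation}\label{eq:DF}
\R\times X\ni(s,V)\mapsto V-R[q_0PV-s\Phi_0'].
\end{equation}
This expression equals a given $G\in\bH$ if and only if $W=V-G$ lies in $\bD_0$ and
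solves
\begin{equation}
L_0W+s\Phi_0'=q_0PG.
\end{equation}
By (\ref{eq:split}) this equation is solvable. It determines $s$ uniquely and $W$ up
to a multiple of $\Phi_0'$, which is fixed by the condition $V\in X$. Thus
(\ref{eq:DF}) is an isomorphism onto $\bH$. The implicit function theorem, with $h$
as a continuous parameter, provides $h_*>0$ and $\epsilon_1>0$ such that for $0\le
h<h_*$ the map $F(h,\cdot,\cdot)$ has exactly one zero $(c_h,V_h)$ with
$|c-c_0|+\nrm{V}_{\bH}<\epsilon_1$. This zero is continuous in $h$. We set
$\Phi_h=\Phi_0+V_h$.

It remains to remove the phase condition from the uniqueness statement. The function
$\theta\mapsto\ip{\Phi_0(\cdot+\theta)-\Phi_0,\Phi_0'}_{\bL}$ vanishes at $\theta=0$
with positive derivative. Choose $\theta_1>0$ so that it has opposite signs at
$\pm\theta_1$ and so that $\nrm{\Phi_0(\cdot+\theta)-\Phi_0}_{\bH}<\epsilon_1/2$ for
$|\theta|\le\theta_1$. Consider a solution with
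$|c-c_0|+\nrm{\Phi-\Phi_0}_{\bH}<\epsilon$. If $\epsilon\le\epsilon_1/2$ is small
enough, the two signs persist when $\Phi_0(\cdot+\theta)$ is replaced by
$\Phi(\cdot+\theta)$. Hence $\Phi(\cdot+\theta)-\Phi_0\in X$ for some
$|\theta|\le\theta_1$, which forces $c=c_h$ and $\Phi(\cdot+\theta)=\Phi_h$. After
decreasing $h_*$, the pair $(c_h,\Phi_h)$ itself lies in this
$\epsilon$-neighbourhood.
\end{proof}

Decreasing $h_*$ once more, we may assume that $\Phi_h\ne0$. For $h>0$ equation
(\ref{eq:tw}) shows that $\Phi_h'\in\bH$, and differentiating it gives
\begin{equation}\label{eq:ker}
L_h\Phi_h'=0,\qquad \Phi_h'\ne0.
\end{equation}

\subsection{Proof of Proposition \ref{prp:R}}\label{sec:sp:prf}

\begin{lemma}\label{lem:mat}
Suppose that (HS) holds. There is a constant $C$ such that
\begin{equation}
(1+|\zeta|)|v|+a|Pv|\le C|(\zeta+aP+B)v|
\end{equation}
for all $a\ge0$, $v\in\C^2$ and $\zeta\in\C$ with $\Re\zeta\ge-m/2$.
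\end{lemma}
\begin{proof}
Put $f=(\zeta+aP+B)v$ and $\eta=\zeta+m/2$. By (\ref{eq:accr}) we have
$\Re\ip{f,v}\ge\frac m2|v|^2$, so $|v|\le\frac2m|f|$. Since $\Re\eta\ge0$, it follows
that
\[
|\eta|^2|v|^2+a^2|Pv|^2\le|(\eta+aP)v|^2=\big|f+(\tfrac m2-B)v\big|^2\le C|f|^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:R}]
Write $\sinc x=x^{-1}\sin x$. For every $h\ge0$ the Fourier symbol of $-\Delta_h$ is
\begin{equation}
a_h(y)=y^2b(hy),\qquad b(z)=\sum_{k>0}\alpha_kk^2\sinc^2(kz/2).
\end{equation}
By (H$\alpha$1) the function $b$ is continuous, with $b(0)=1$ and $b(z)=2A(z)/z^2$
for $z\ne0$. In particular $b\ge0$ on $\R$, and $b\ge d$ on $[-3\pi/2,3\pi/2]$ for
some $d>0$. Lemma \ref{lem:mat} shows that the matrix
$r=(\lambda+icy+a_h(y)P+B)^{-1}$ exists and satisfies
\begin{equation}\label{eq:symb}
|r|\le\frac{C}{1+|\lambda+icy|},\qquad |Pr|\le\frac{C}{1+|\lambda+icy|+a_h(y)}.
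\end{equation}
Since $c\ne0$ and $a_0(y)=y^2$, the Fourier multiplier $R$ with symbol $r$ maps $\bL$
into $\bD_h$. It is the inverse of $T_{h,c}+\lambda$.

The functions $r$ and $\partial_cr=-iyr^2$ are jointly continuous in
$(h,c,\lambda,y)$. By (\ref{eq:symb}) they are $O(|y|^{-1})$ as $|y|\to\infty$,
locally uniformly in $(h,c,\lambda)$. They hence depend continuously on
$(h,c,\lambda)$ in the supremum norm over $y$. This norm bounds the operator norm of
a multiplier on both $\bL$ and $\bH$, which proves (1).

For (2) we distinguish two cases. If $|hy|\le3\pi/2$, then $a_h(y)\ge dy^2$ and hence
$|cy|\le C(1+a_h(y))$. If $|hy|>3\pi/2$, then $|\Im\lambda|\le\frac23|cy|$ and hence
$|cy|\le3|\lambda+icy|$. In both cases
\begin{equation}
1+|\lambda|\le1+|\lambda+icy|+|cy|\le C\big(1+|\lambda+icy|+a_h(y)\big),
\end{equation}
so (\ref{eq:PR}) follows from the second bound in (\ref{eq:symb}).
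\end{proof}

\section{The resolvent set}\label{sec:res}

We turn to Theorem \ref{thm:spec}, whose hypotheses are in force from now on.
Multiplication by $e^{2\pi i\xi/h}$ is an isomorphism of $\bL$ and of $\bH$ that
commutes with $\Delta_h$. Consequently
\begin{equation}\label{eq:periodic}
e^{-2\pi i\xi/h}L_he^{2\pi i\xi/h}=L_h+2\pi ic_h/h.
\end{equation}
As in \cite{SH}, this allows us to restrict attention to the half-strip
\begin{equation}
\Sigma_h=\{\lambda\in\C:\Re\lambda\ge-\beta,\ |\Im\lambda|\le\pi|c_h|/h\}.
\end{equation}
For $0\le h<h_*$ and $\Re\lambda\ge-\beta$ we have the factorisation
\begin{equation}\label{eq:BS}
L_h+\lambda=\big(I-K_h(\lambda)\big)(T_{h,c_h}+\lambda),\qquad
K_h(\lambda)=q_hPR_{h,c_h}(\lambda).
\end{equation}
Thus $L_h+\lambda$ is invertible if and only if $I-K_h(\lambda)$ is invertible on
$\bL$. Since $H^1(\R)\subset L^\infty(\R)$, the function $q_h\in L^\infty(\R)$ is
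bounded and continuous in $h$. By Proposition \ref{prp:R}, the map
$(h,\lambda)\mapsto K_h(\lambda)$ is therefore norm continuous.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We cover $\Sigma_h$ by three regions.

\medskip\noindent\textbf{Region 1: $|\lambda|\ge\Lambda$.}
By (\ref{eq:PR}) there is $\Lambda>\beta$, independent of $h$, such that
$\nrm{K_h(\lambda)}\le\frac12$ for all $\lambda\in\Sigma_h$ with
$|\lambda|\ge\Lambda$. These points are not in the spectrum.

\medskip\noindent\textbf{Region 2: $\beta\le|\lambda|\le\Lambda$.}
The set $\Omega=\{\Re\lambda\ge-\beta,\ \beta\le|\lambda|\le\Lambda\}$ is compact,
and $I-K_0(\lambda)$ is invertible on it by (HP2). By continuity the same holds for
$I-K_h(\lambda)$ when $h$ is small. Moreover, as $h\downarrow0$,
\begin{equation}\label{eq:conv}
(L_h+\lambda)^{-1}=R_{h,c_h}(\lambda)\big(I-K_h(\lambda)\big)^{-1}
\to(L_0+\lambda)^{-1}
\end{equation}
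in the operator norm on $\bL$, uniformly for $\lambda\in\Omega$.

\medskip\noindent\textbf{Region 3: $|\lambda|<\beta$.}
The circle $|\lambda|=\beta$ lies in $\Omega$. For small $h\ge0$ we may hence regard
$-L_h$ as a closed operator on $\bL$ and form the Riesz projection
\begin{equation}
\Pi_h=\frac1{2\pi i}\oint_{|\lambda|=\beta}(L_h+\lambda)^{-1}\,d\lambda.
\end{equation}
We recall two standard facts \cite[\S I.4.6, \S III.6.4--5]{Kato}. Projections at
distance less than one have equal rank. If a Riesz projection has finite rank, then
the enclosed spectrum consists of eigenvalues whose algebraic multiplicities add up
to that rank.

The splitting (\ref{eq:split}) reduces $L_0$, and $L_0$ is invertible on the second
summand. Together with (HP2), this shows that $\Pi_0$ is the projection onto
$\spn\{\Phi_0'\}$. By (\ref{eq:conv}) we have $\nrm{\Pi_h-\Pi_0}\to0$, so $\Pi_h$ has
rank one for small $h$. The disc thus contains exactly one point of the spectrum,
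which is a simple eigenvalue. By (\ref{eq:ker}) this point is zero.

\medskip
For small $h$, the spectrum of $-L_h$ in $\Sigma_h$ therefore consists of the simple
eigenvalue zero. The theorem now follows from (\ref{eq:periodic}).
\end{proof}

\section{The shifted period map}\label{sec:per}

Fix $0<h\le h_{**}$ and write $c=c_h$ and $\oU=\oU_h$. Constants may now depend on
$h$, but never on $p$. We often use that
$\nrm{V}_{\ell^\infty}\le\nrm{V}_{\ell^p}\le\nrm{V}_{\ell^1}$. The LDE (\ref{eq:lde})
reads
\begin{equation}\label{eq:lde2}
\dot U=\cA U+N(U),\qquad
(\cA V)_j=\frac1{h^2}\sum_{k>0}\alpha_kP[V_{j+k}+V_{j-k}-2V_j]-BV_j.
\end{equation}
Here $\cA$ is a convolution with a summable kernel and $N$ acts at each site
separately, so (\ref{eq:lde2}) is a smooth ODE on every $\ell^p$. Since $\Phi_h'$ is
bounded and uniformly continuous, $\oU$ solves it in $\ell^\infty$.

Put $\tau=h/|c|$ and $\kappa=e^{-\beta\tau}$, and define the shift
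$(SV)_j=V_{j-\operatorname{sign}c}$. This is an isometry that maps solutions to
solutions, and
\begin{equation}\label{eq:shift}
S\oU(t+\tau)=\oU(t).
\end{equation}
The linearisation around the pulse is
\begin{equation}\label{eq:lin}
\dot V=\big(\cA+Q(t)\big)V,\qquad (Q(t)V)_j=q_h(hj+ct)PV_j.
\end{equation}
We write $\cG(t)$ for its solution operator from time $0$ to time $t\in\R$, and set
\begin{equation}
\cM=S\cG(\tau),\qquad E=\dot\oU(0).
\end{equation}
Differentiating (\ref{eq:lde2}) along $\oU$ and using (\ref{eq:shift}), we find
\begin{equation}\label{eq:floq}
\dot\oU(t)=\cG(t)E,\qquad S\cG(t+\tau)=\cG(t)\cM,\qquad \cM E=E.
\end{equation}
In particular $E\ne0$, since $\Phi_h'\ne0$. The next two results state that the pulse
is summable and that $\cM$ is stable apart from the direction $E$.

\begin{proposition}\label{prp:l1}
The map $t\mapsto\oU(t)$ is smooth from $\R$ into $\ell^1$, and each of its
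derivatives is bounded.
\end{proposition}

\begin{proposition}\label{prp:M}
There are a bounded linear functional $\omega:\ell^\infty\to\R$ and constants $C>0$
and $0<\nu<\kappa$ such that the operator $\cM_sV=\cM V-\omega(V)E$ satisfies
\begin{equation}\label{eq:Ms}
\nrm{\cM_s^n}_{\ell^p\to\ell^p}\le C\nu^n
\qquad\text{for all } n\ge0 \text{ and } 1\le p\le\infty.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Write $\nrm{\cdot}=\nrm{\cdot}_{\ell^p}$. For all $\theta,s\in\R$, Proposition
\ref{prp:l1} gives
\begin{equation}\label{eq:taylor}
\nrm{\oU(\theta+s)-\oU(\theta)}\le C|s|,\qquad
\nrm{\oU(\theta+s)-\oU(\theta)-sE}\le C(|\theta|+|s|)|s|.
\end{equation}

We first follow a solution of the form $\oU(t+\theta)+V(t)$ for one period. It
satisfies
\begin{equation}
\dot V=\big(\cA+Q(t)\big)V+\mathcal N,\qquad
\mathcal N=N\big(\oU(t+\theta)+V\big)-N\big(\oU(t+\theta)\big)-DN\big(\oU(t)\big)V.
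\end{equation}
As long as $\nrm V\le1$, the mean value theorem at each site yields $\nrm{\dot V}\le
C\nrm V$ and $\nrm{\mathcal N}\le C(|\theta|+\nrm V)\nrm V$. We apply Gronwall's
inequality to $V(t)$ and then to $V(t)-\cG(t)V(0)$. This gives $\delta_0>0$,
independent of $p$ and $\theta$, such that for $\nrm{V(0)}\le\delta_0$ the solution
exists on $[0,\tau]$ and obeys
\begin{equation}\label{eq:one}
\sup_{0\le t\le\tau}\nrm{V(t)}\le C\nrm{V(0)},\qquad
\nrm{SV(\tau)-\cM V(0)}\le C\big(|\theta|+\nrm{V(0)}\big)\nrm{V(0)}.
\end{equation}

Now let $U$ be the solution with $U(0)=U^0$. Starting from $\theta_0=0$, define
\begin{equation}
V_n=S^nU(n\tau)-\oU(\theta_n),\qquad \theta_{n+1}=\theta_n+\omega(V_n).
\end{equation}
Suppose that $U$ exists up to time $n\tau$ and that $\nrm{V_n}\le\delta_0$. Then
(\ref{eq:one}) applies to $V(t)=S^nU(n\tau+t)-\oU(t+\theta_n)$, so $U$ exists up to
time $(n+1)\tau$. By (\ref{eq:shift}) we have
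$V_{n+1}=SV(\tau)-[\oU(\theta_{n+1})-\oU(\theta_n)]$. Combining (\ref{eq:taylor}) and
(\ref{eq:one}), we obtain
\begin{equation}
\nrm{V_{n+1}-\cM_sV_n}\le C\big(|\theta_n|+\nrm{V_n}\big)\nrm{V_n}.
\end{equation}
By (\ref{eq:Ms}), the norm $\nrm V_*=\sup_{k\ge0}\nu^{-k}\nrm{\cM_s^kV}$ satisfies
$\nrm V\le\nrm V_*\le C\nrm V$ and $\nrm{\cM_sV}_*\le\nu\nrm V_*$. There is hence a
constant $C_1$ for which
\begin{equation}\label{eq:rec}
\nrm{V_{n+1}}_*\le\big[\nu+C_1(|\theta_n|+\nrm{V_n}_*)\big]\nrm{V_n}_*,\qquad
|\theta_{n+1}-\theta_n|\le C_1\nrm{V_n}_*.
\end{equation}

Put $\epsilon=\nrm{V_0}_*\le C\nrm{U^0-\oU(0)}\le C\delta$. Choose $\delta$ so small
that
\begin{equation}
\epsilon\le\delta_0,\qquad
C_1\Big(\frac{C_1}{1-\kappa}+1\Big)\epsilon\le\kappa-\nu .
\end{equation}
Induction in (\ref{eq:rec}) shows that $U$ is global and that, for all $n\ge0$,
\begin{equation}
\nrm{V_n}_*\le\kappa^n\epsilon,\qquad
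|\theta_n|\le C_1\epsilon\,\frac{1-\kappa^n}{1-\kappa}.
\end{equation}
The phases $\theta_n$ thus converge to a limit $\tilde\theta$, with
$|\theta_n-\tilde\theta|\le C\kappa^n\epsilon$. Finally, write $t=n\tau+s$ with $0\le
s<\tau$. Using (\ref{eq:shift}), (\ref{eq:taylor}) and (\ref{eq:one}), we conclude
that
\[
\nrm{U(t)-\oU(t+\tilde\theta)}=\nrm{S^nU(n\tau+s)-\oU(s+\tilde\theta)}
\le C\nrm{V_n}+C|\theta_n-\tilde\theta|\le Ce^{-\beta t}\epsilon. \qedhere
\]
\end{proof}

\subsection{The flow near the rest state}
Both propositions rely on the decay of $e^{t\cA}$. We obtain it from the classical
Carlson-Beurling argument, which needs only one derivative of the symbol.

\begin{lemma}\label{lem:rest}
For all $t\ge0$ and $1\le p\le\infty$ we have
$\nrm{e^{t\cA}}_{\ell^p\to\ell^p}\le C(1+t)e^{-mt}$.
\end{lemma}
\begin{proof}
The operator $e^{t\cA}$ is a convolution with a sequence of matrices $G_j(t)$, whose
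Fourier series is
\[
\widehat G(t,z)=\exp\big(-t[2h^{-2}A(z)P+B]\big).
\]
From $A\ge0$ and (\ref{eq:accr}) we get $|\widehat G(t,z)|\le e^{-mt}$. The function
$A$ is $C^1$ by (H$\alpha$1), and Duhamel's formula gives
\[
|\partial_z\widehat G(t,z)|
=\Big|\int_0^t\widehat G(t-s,z)\,2h^{-2}A'(z)P\,\widehat G(s,z)\,ds\Big|
\le Cte^{-mt}.
\]
By the Cauchy-Schwarz inequality and Parseval's identity,
\[
\sum_j|G_j(t)|\le C\Big(\sum_j(1+j^2)|G_j(t)|^2\Big)^{1/2}\le C(1+t)e^{-mt}.
\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:l1}]
Summing the Sobolev inequality over intervals of length $h$ gives
$\nrm{\oU(t)}_{\ell^2}\le C\nrm{\Phi_h}_{\bH}$ for all $t$. Since $N$ vanishes to
second order at the origin, $N(\oU(t))$ is bounded in $\ell^1$. In the variation of
constants formula on $\ell^\infty$ we may send the initial time to $-\infty$, by
Lemma \ref{lem:rest}. This yields
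\[
\oU(t)=\int_0^\infty e^{s\cA}N\big(\oU(t-s)\big)\,ds,
\]
so $\oU(t)\in\ell^1$, again by Lemma \ref{lem:rest}. By uniqueness in $\ell^\infty$,
the function $\oU$ agrees near any $t_0$ with the $\ell^1$-valued solution of
(\ref{eq:lde2}) through $\oU(t_0)$. It is therefore smooth into $\ell^1$. Its
derivatives are bounded on account of (\ref{eq:shift}).
\end{proof}

\subsection{Stable and center modes}
In this subsection sequences are complex-valued. We first show that Theorem
\ref{thm:spec} controls the eigenvectors of $\cM$ in $\ell^2$. Compactness will then
give the rest of Proposition \ref{prp:M}.

\begin{lemma}\label{lem:eig}
If $\cM V=\mu V$ with $V\in\ell^2$ and $|\mu|\ge\kappa$, then $V\in\spn\{E\}$. In
addition, there is no $V\in\ell^2$ with $(\cM-1)V=E$.
\end{lemma}
\begin{proof}
Consider any $W\in C^1(\R;\ell^2)$ with $SW(t+\tau)=W(t)$ for all $t$. Then
$W_j(t)=\Psi(hj+ct)$, where $\Psi(\xi)=W_0(\xi/c)$. The intervals $hj+c[0,\tau]$ tile
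the real line, so
\[
\nrm\Psi_{\bL}^2=|c|\int_0^\tau\nrm{W(t)}_{\ell^2}^2\,dt,\qquad
\nrm{\Psi'}_{\bL}^2=\frac1{|c|}\int_0^\tau\nrm{\dot W(t)}_{\ell^2}^2\,dt.
\]
Thus $\Psi\in\bH$. Comparing (\ref{eq:Lh}) with (\ref{eq:lin}), we see that
\begin{equation}\label{eq:dict}
\big[\dot W(t)-\big(\cA+Q(t)\big)W(t)\big]_j=(L_h\Psi)(hj+ct).
\end{equation}

Suppose that $\cM V=\mu V$ with $V\ne0$ and $|\mu|\ge\kappa$. Write
$\mu=e^{\lambda\tau}$ with $\lambda\in\Sigma_h$. By (\ref{eq:floq}), the function
$W(t)=e^{-\lambda t}\cG(t)V$ satisfies $SW(t+\tau)=W(t)$. Equation (\ref{eq:dict})
gives $(L_h+\lambda)\Psi=0$, with $\Psi\ne0$. Theorem \ref{thm:spec} forces
$\lambda=0$ and $\Psi\in\spn\{\Phi_h'\}$, so $V=W(0)\in\spn\{E\}$.

If instead $(\cM-1)V=E$, then (\ref{eq:floq}) shows that
$W(t)=\tau\cG(t)V-t\cG(t)E$ satisfies $SW(t+\tau)=W(t)$. Now (\ref{eq:dict}) gives
$L_h\Psi=-c\Phi_h'$, which is impossible because zero is a simple eigenvalue.
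\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:M}]
Duhamel's formula gives $\cM=\cM_0+\cK$, with
\begin{equation}
\cM_0=Se^{\tau\cA},\qquad \cK=S\int_0^\tau e^{(\tau-s)\cA}Q(s)\cG(s)\,ds.
\end{equation}
Since $\cM_0^n=S^ne^{n\tau\cA}$, Lemma \ref{lem:rest} shows that $\cM_0$ has spectral
radius at most $e^{-m\tau}<\kappa$ on $\ell^1$ and on $\ell^\infty$. For
$|\mu|\ge\kappa$ the operator $\cM_0-\mu$ is hence invertible on both spaces, and the
inverses are given by the same Neumann series.

We have $q_h=2(1+r_0)\overline u_h-3\overline u_h^2$. By Proposition \ref{prp:l1},
$Q(s)$ is therefore multiplication by a sequence in $\ell^1$ that depends
continuously on $s$. As a map from $\ell^\infty$ to $\ell^1$, such an operator is the
norm limit of its finite rank truncations. It follows that $\cK:\ell^\infty\to\ell^1$
is compact. This has two consequences for $|\mu|\ge\kappa$. First, $\cM-\mu$ is
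Fredholm of index zero on $\ell^\infty$. Second, if $V\in\ell^\infty$ and
$f=(\cM-\mu)V\in\ell^1$, then
\begin{equation}
V=(\cM_0-\mu)^{-1}(f-\cK V)\in\ell^1\subset\ell^2.
\end{equation}
Since $E\in\ell^1$, both statements of Lemma \ref{lem:eig} thus extend to
$V\in\ell^\infty$.

In particular, the range of $\cM-1$ in $\ell^\infty$ is closed, has codimension one
and does not contain $E$. Let $\omega$ be the unique bounded functional that vanishes
on this range and has $\omega(E)=1$. It is real on real sequences, because $\cM$ and
$E$ are real. By construction $\omega(\cM_sV)=0$ for all $V$.

Suppose that $\cM_sV=\mu V$ with $V\in\ell^\infty$ and $|\mu|\ge\kappa$. Applying
$\omega$ gives $\omega(V)=0$, so $\cM V=\mu V$. Then $V$ is a multiple of $E$, and
$\omega(V)=0$ implies $V=0$. Hence $\cM_s-\mu$ is injective on $\ell^\infty$, and
therefore also on $\ell^1$. On each of these spaces it differs from the invertible
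operator $\cM_0-\mu$ by the compact operator $\cK-\omega(\cdot)E$. By the Fredholm
alternative it is invertible.

The spectral radius of $\cM_s$ is thus strictly less than $\kappa$ on both spaces.
The spectral radius formula gives (\ref{eq:Ms}) for $p=1$ and $p=\infty$, with some
$\nu<\kappa$. By the Riesz-Thorin theorem, the norm of $\cM_s^n$ on $\ell^p$ is at
most the larger of its norms on $\ell^1$ and $\ell^\infty$. This proves (\ref{eq:Ms})
for all $p$.
\end{proof}

\end{document}
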